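\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ze}{\zeta}
\newcommand{\ic}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[The $pj-qk$ Bi-orthogonal Polynomials on the Unit Circle]{The $pj-qk$ Bi-orthogonal Polynomials on the Unit Circle: A Sharp Riemann--Hilbert Characterization and a Strong Szeg\H{o} Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
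Gharakhloo and Witte attached $3\times3$ Riemann--Hilbert problems to the $2j-k$ and $j-2k$ bi-orthogonal polynomials, assuming in each case that four determinantal quantities are non-zero. We give a $(p+q)\times(p+q)$ problem for every $pj-qk$ system, every degree and every integrable weight. It is solvable if and only if a single moment determinant is non-zero, and it yields both polynomial families, their norms and the Christoffel--Darboux kernel. We prove that the size $p+q$ is minimal for generic weights. We also determine exactly when the earlier $2j-k$ problem is solvable, which corrects the converse theorem stated for it. Finally, we prove a strong Szeg\H{o} theorem for $pj-qk$ determinants with exponential weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper continues a line of work begun by Gharakhloo and Witte. In \cite{GW1} they introduced the $2j-k$ and $j-2k$ bi-orthogonal polynomials on the unit circle $\T$, and set the goal of a theory for all moment patterns $pj-qk$ with $p,q$ coprime. In \cite{GW2} they formulated Riemann--Hilbert problems for the first two patterns, as a step towards asymptotic analysis. The interest in these systems stems from random matrix theory: $2j-k$ determinants with the weight $e^{\ze+u\ze^{-2}}$ govern moments of derivatives of characteristic polynomials over the symplectic and orthogonal groups \cite{ABPRW}; see \cite{ABKSW} for recent work on these moments.

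The model to be matched is the Toeplitz case \cite{FIK,BDJ}, in which one $2\times2$ problem is solvable precisely when one determinant is non-zero. The results of \cite{GW2} stop short of this. They concern only $\{p,q\}=\{1,2\}$, each existence theorem assumes four non-vanishing conditions, and the problems carry side conditions on subleading coefficients. We remove these restrictions, and then show that the size of the resulting problem cannot be lowered.

The shape of our problem has several precedents. Daems and Kuijlaars \cite{DK} found a problem with the same block structure for multiple orthogonal polynomials of mixed type on the line, with a weight matrix of rank one. Our forward direction and our kernel formula adapt their arguments. Sorting exponents into residue classes is also how Muttalib--Borodin ensembles are related to multiple orthogonality in \cite{KM,Mo}. On the circle, multiple and square-matrix orthogonality have Riemann--Hilbert descriptions \cite{MV,CM}, and rectangular weight matrices are studied in the CMV ordering in \cite{HM}. On the algebraic side, the inversion of mosaic Toeplitz matrices from a few special solutions is a classical subject; see \cite{LS}.

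Throughout, $p$ and $q$ are coprime positive integers, $r\in\Z$, and $w\in L^1(\T)$ has Fourier coefficients $w_l$. Put
\[
\bs D_n^{(r)}:=\big(w_{pj-qk+r}\big)_{0\le j,k\le n-1},\qquad D_n^{(r)}:=\det\bs D_n^{(r)},\qquad D_0^{(r)}:=1 .
\]
A common factor of $p$ and $q$ could be removed by passing to a subsequence of the moments. For Laurent polynomials $F(x)$ and $G(y)$ let
\[
\langle F,G\rangle_r:=\int_\T F(\ze^q)G(\ze^{-p})\ze^{-r}w(\ze)\frac{\dd\ze}{2\pi\ic\ze},\qquad\text{so that}\qquad \langle x^k,y^j\rangle_r=w_{pj-qk+r}.
\]

\begin{definition}
If $D_n^{(r)}\ne0$, the $pj-qk$ polynomials $P_n$ and $Q_n$ are the unique monic polynomials of degree $n$ with
\[
\langle P_n,y^j\rangle_r=\langle x^j,Q_n\rangle_r=0,\qquad 0\le j<n .
\]
Their norm is $h_n:=\langle P_n,y^n\rangle_r=D_{n+1}^{(r)}/D_n^{(r)}$, and the reproducing kernel is
\[
\mathcal K_n(x,y):=\sum_{j,k=0}^{n-1}x^k\big[(\bs D_n^{(r)})^{-1}\big]_{kj}\,y^j .
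\]
\end{definition}

When the smaller determinants are also non-zero, $\mathcal K_n(x,y)=\sum_{j<n}P_j(x)Q_j(y)/h_j$. For $(p,q)=(2,1)$ these are the polynomials $P_n,Q_n$ of \cite{GW1,GW2}. For $(p,q)=(1,2)$ they are the polynomials called $R_n,S_n$ there, and the determinant is written $E_n^{(s)}=\det(w_{j-2k+s})$.

\subsection{Main Results}

The indices $a$ and $b$ always range over $0\le a<p$ and $0\le b<q$. Rows, columns and standard basis vectors $\bs e_i$ are numbered from $0$. Define the $p\times q$ matrix $\bs W$ on $\T$ by
\[
W_{ab}(t):=\frac1{pq}\sum_{\ze^{pq}=t}\ze^{qa-pb-r}w(\ze)\ \sim\ \sum_{l\in\Z}w_{r+pb-qa+pql}\,t^l .
\]
For $n\ge0$ let $n_a:=\lceil (n-a)/p\rceil$ and $m_b:=\lceil (n-b)/q\rceil$. These count the integers in $[0,n)$ congruent to $a$ modulo $p$ and to $b$ modulo $q$, respectively. Write $t^{\bs n}:=\diag(t^{n_a})$ and $t^{\bs m}:=\diag(t^{m_b})$. We consider the following problem for $\bs Y_n(t)=\bs Y_n(t;r)$.

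\begin{itemize}
\item \textbf{RH1}\quad $\bs Y_n:\C\setminus\T\to\C^{(p+q)\times(p+q)}$ is holomorphic.
\item \textbf{RH2}\quad On $\T$, with $+$ denoting the inner side,
\[
\bs Y_{n,+}(t)=\bs Y_{n,-}(t)\begin{pmatrix}I_p&\bs W(t)\,t^{-\bs m}\\0&I_q\end{pmatrix}.
\]
\item \textbf{RH3}\quad As $t\to\infty$,
\[
\bs Y_n(t)=\big(I+O(t^{-1})\big)\begin{pmatrix}t^{\bs n}&0\\0&t^{-\bs m}\end{pmatrix}.
\]
\end{itemize}

To allow every integrable weight, we read \textbf{RH2} as an equality of Fourier coefficients, with $\bs Y_{n,\pm}$ the Taylor and Laurent series of $\bs Y_n$ on the two sides of $\T$. The first $p$ columns have no jump and are therefore polynomials, so the product makes sense. For H\"older continuous $w$ this is equivalent to the usual formulation with continuous boundary values. Finally, define the vectors of length $p+q$
\[
\bs\xi(x):=(1,x,\dots,x^{p-1},0,\dots,0)^T,\qquad
\bs\eta_n(y):=\big(0,\dots,0,\,y^{qm_0},y^{1+qm_1},\dots,y^{q-1+qm_{q-1}}\big).
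\]

\begin{theorem}\label{thm:main}
Let $w\in L^1(\T)$, $r\in\Z$ and $n\ge0$. The problem \textbf{RH1}--\textbf{RH3} is solvable if and only if $D_n^{(r)}\neq0$. In that case the solution is unique and $\det\bs Y_n\equiv1$. Moreover, if $a_*$ and $b_*$ are the residues of $n$ modulo $p$ and $q$, then
\begin{align}
P_n(x)&=\bs e_{a_*}^T\,\bs Y_n(x^p)\,\bs\xi(x),\label{eq:P}\\
Q_n(y)&=\bs\eta_n(y)\,\bs Y_n(y^{-q})^{-1}\,\bs Y_n(0)\,\bs e_{p+b_*},\label{eq:Q}\\
D_{n+1}^{(r)}/D_n^{(r)}&=\bs e_{a_*}^T\,\bs Y_n(0)\,\bs e_{p+b_*},\label{eq:h}\\
\mathcal K_n(x,y)&=\frac{\bs\eta_n(y)\,\bs Y_n(y^{-q})^{-1}\,\bs Y_n(x^p)\,\bs\xi(x)}{x^py^q-1}.\label{eq:CD}
\end{align}
\end{theorem}

To compare this with \cite{GW2}, let $(p,q)=(2,1)$ and $m\ge1$. By the \emph{reduced problem} we mean that of finding a $3\times3$ function $\bs Z$, holomorphic in $\C\setminus\T$, such that
\begin{gather}
\bs Z_+(z)=\bs Z_-(z)\begin{pmatrix}1&0&z^{4-4m-r}\,[w(z)+(-1)^rw(-z)]\\0&1&2(-1)^{r+1}z^{5-4m-r}\,w(-z)\\0&0&1\end{pmatrix},\qquad z\in\T,\label{eq:Zjump}\\
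\bs Z(z)=\big(I+\bs Z_1z^{-1}+\bs Z_2z^{-2}+O(z^{-3})\big)\diag(z^{2m},z^{2m-2},z^{2-4m}),\qquad z\to\infty.\label{eq:Zinf}
\end{gather}
The problem \textbf{RH}-$\bs{Y1}$--$\bs{Y3}$ of \cite[Theorem~3]{GW2} is the reduced problem with two side conditions: $\bs Z_1$ must equal $\bs N:=\bs e_1\bs e_0^T$, and the bottom left entry $\sigma$ of $\bs Z_2$ must be non-zero.

\begin{theorem}\label{thm:GW}
Let $(p,q)=(2,1)$ and $m\ge1$, and let $w$ be H\"older continuous.
\begin{enumerate}
\item[(a)] The reduced problem is solvable if and only if $D_{2m-1}^{(r-2)}\ne0$. Then $\bs Z_1=\bs N$ automatically, and $\sigma=-\frac12D_{2m-2}^{(r)}/D_{2m-1}^{(r-2)}$. Hence \textbf{RH}-$\bs{Y1}$--$\bs{Y3}$ is solvable if and only if $D_{2m-1}^{(r-2)}D_{2m-2}^{(r)}\neq0$.
\item[(b)] The $j-2k$ problem of \cite[Theorem~5]{GW2}, with only the leading normalization \eqref{eq:Zinf} imposed and no side conditions, is solvable if and only if $E_{2m-1}^{(s+2)}\ne0$.
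\item[(c)] For all $m$ and $r$ there is a Laurent polynomial $w$ for which \textbf{RH}-$\bs{Y1}$--$\bs{Y3}$ is solvable although $D_{2m-1}^{(r)}=D_{2m}^{(r)}=0$.
\end{enumerate}
\end{theorem}

Theorem~4 of \cite{GW2} asserts that solvability forces $D_{2m}^{(r)}D_{2m-1}^{(r)}D_{2m-2}^{(r)}\ne0$. By (c) this does not hold as stated, and (a) is its replacement. The forward theorems of \cite{GW2} are unaffected, and the value of $\sigma$ agrees with the one computed there.

Next we ask whether a smaller problem could describe the same polynomials. In problems of Fokas--Its--Kitaev type, multiplying the solution on the right by diagonal powers of $z$ gives a function $\bs\Psi_n$ whose jumps do not depend on $n$. Liouville's theorem then shows that $\bs\Psi_{n+1}\bs\Psi_n^{-1}$ is rational of bounded degree, and the polynomials are read off from a fixed combination of the columns of $\bs\Psi_n$. The next definition keeps only this consequence, so it does not depend on a choice of contour or jump.

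\begin{definition}\label{def:transfer}
A \emph{transfer representation of size $M$} of $(P_n)$ consists of an integer $\nu\ge1$, $\C^M$-valued meromorphic functions $\bs\psi_n(z)$ on a common domain, and $M\times M$ matrices $\bs T_n(z)$ and row vectors $\bs\lambda_n(z)$ with rational entries of degree $o(n)$, such that for all large $n$
\[
\bs\psi_{n+1}=\bs T_n\bs\psi_n,\qquad P_n(z^\nu)=\bs\lambda_n(z)\bs\psi_n(z).
\]
\end{definition}

We say that a property holds for \emph{generic} $w$ if it holds outside the zero sets of countably many non-zero polynomials, each in finitely many moments. Such weights form a dense $G_\delta$ set in $L^1(\T)$ and in $C^\infty(\T)$.

\begin{theorem}\label{thm:size}
For generic $w$ all $P_n$ exist, and the following hold.
\begin{enumerate}
\item[(a)] If $N\ge0$ and $\sum_{i=0}^{p+q-1}A_iP_{N+i}=0$ with polynomials $A_i$ of degree at most $N/(p+q-1)$, then all $A_i$ vanish.
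\item[(b)] The smallest size of a transfer representation of $(P_n)$ is $p+q$. It is attained by $\bs Y_n$.
\end{enumerate}
Likewise, (a) holds for $(Q_n)$, and the smallest size for $(Q_n)$ is $p+q$.
\end{theorem}

Genericity is needed: for $p=q=1$, $r=0$ and $w=1$ one has $P_n=x^n$. Problems whose boundary conditions couple different points, such as the vector problems of Claeys and Romano \cite{CR}, are of another kind, and Theorem~\ref{thm:size} does not concern them.

Our last result gives the large-$n$ behavior of the determinants for a class of weights that contains $e^{\ze+u\ze^{-2}}$ when $(p,q)=(2,1)$. The substitution
\begin{equation}\label{eq:dual}
\big(p,q,r,w(\ze)\big)\longmapsto\big(q,p,-r,w(\ze^{-1})\big)
\end{equation}
transposes $\bs D_n^{(r)}$ and exchanges $P_n$ with $Q_n$, so for $p\neq q$ we may assume $p>q$. Let
\begin{equation}\label{eq:class}
w(\ze)=e^{\gamma\ze^q}f(\ze),\qquad \gamma\in\C\setminus\{0\},\qquad f\in L^1(\T),\qquad f\sim\sum_{k\ge0}f_k\ze^{-k},
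\end{equation}
and put $f_k:=0$ for $k<0$. For $j\ge0$ define
\[
\ell_j:=\max\Big\{j,\Big\lceil\frac{pj+r}q\Big\rceil\Big\},\qquad c_j\in\{0,\dots,q-1\},\quad c_j\equiv-pj-r\pmod q .
\]
Let $J$ be the number of $j\ge0$ with $\lceil(pj+r)/q\rceil<j$, and let $\Phi:=\det(f_{qk-pj-r})_{0\le j,k<J}$. If $r>-q$, then $J=0$ and $\Phi=1$. For $0\le c<q$ put
\[
\theta_c:=\frac{\sin(\pi/p)}{\sin(\pi q/p)}\prod_{i=1}^{q-1}\frac{\sin\big(\pi(d_{c,i}+1)/p\big)}{\sin(\pi d_{c,i}/p)},\qquad d_{c,i}:=\Big\lfloor\frac{c+pi}q\Big\rfloor .
\]

\begin{theorem}\label{thm:szego}
Let $p>q$ and $r\in\Z$, let $w$ be as in \eqref{eq:class}, and suppose that $f_0\cdots f_{q-1}\Phi\ne0$. Put $\delta:=\min(q,p-q)/p$. Then, as $n\to\infty$,
\[
D_n^{(r)}=\Phi\prod_{j=J}^{n-1}f_{c_j}\prod_{j=0}^{n-1}\frac{\gamma^{\ell_j-j}}{\ell_j!}\prod_{0\le i<j<n}(\ell_j-\ell_i)\cdot\exp\Big(\gamma\sum_{c=0}^{q-1}\theta_c\frac{f_{c+q}}{f_c}\Big)\big(1+O(n^{-\delta})\big).
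\]
In particular, \textbf{RH1}--\textbf{RH3} is solvable for all large $n$. The $\theta_c$ are non-negative and sum to $1$.
\end{theorem}

For $q=1$ and $f=\exp\sum_{k\ge1}u_k\ze^{-k}$, the exponential factor is $e^{\gamma u_1}$, which is the classical Szeg\H{o} constant of $w$. For $q>1$ it depends on $p$ through the $\theta_c$. For example, $(p,q)=(5,2)$ gives $\theta_0=(\sqrt5-1)/2$.

\begin{corollary}\label{cor:polys}
Under the hypotheses of Theorem~\ref{thm:szego}, let $r\ge1$. Then for fixed $x,y\in\C$,
\[
P_n(x)/P_n(0)=e^{-\gamma x}+O(n^{-\delta}),\qquad y^nQ_n(1/y)=1+O(n^{-\delta}).
\]
\end{corollary}

\begin{remark}
Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:szego} concerns a special class of weights, and some restriction is unavoidable. As noted in \cite{GW1}, a Laurent polynomial weight has $D_n^{(r)}=0$ for large $n$ when $p\ne q$, so no non-vanishing asymptotic formula can hold on an open set of smooth weights. Our proof uses Lagrange interpolation. We do not carry out a steepest descent analysis of $\bs Y_n$.
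\end{remark}

\subsection{Outline}
Theorem~\ref{thm:main} is proved in Section~\ref{sec:RH}. Section~\ref{sec:GW} applies it to the problems of \cite{GW2}. In Section~\ref{sec:size} we derive the transfer matrices and use the Riemann--Hilbert problem itself to prove that its size is minimal. Section~\ref{sec:szego} contains the asymptotic results.

\section{The Riemann--Hilbert Characterization for the $pj-qk$ Systems}\label{sec:RH}

In this section we prove Theorem~\ref{thm:main}, and we suppress $r$ from the pairing. We identify a row $\bs u=(u_0,\dots,u_{p-1})$ of polynomials in $t$ with the scalar polynomial $F(x)=\sum_ax^au_a(x^p)$. Then $\deg F<n$ if and only if $\deg u_a<n_a$ for all $a$. Checking on monomials gives the Fourier expansion
\begin{equation}\label{eq:uW}
(\bs u\bs W)_b(t)\sim\sum_{l\in\Z}\langle F,y^{b+ql}\rangle\,t^l .
\end{equation}

\subsection{The Forward Direction}

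\begin{lemma}\label{lem:rows}
Solutions of \textbf{RH1}--\textbf{RH3} are in bijection with tuples of polynomials $(F_i)_{0\le i<p+q}$ such that
\begin{gather}
\deg(F_a-x^{a+pn_a})<n,\qquad \deg F_{p+b}<n,\label{eq:deg}\\
\langle F_i,y^j\rangle=-\delta_{i,p+j},\qquad 0\le j<n.\label{eq:sys}
\end{gather}
The bijection is given by $F_i(x)=\bs e_i^T\bs Y_n(x^p)\bs\xi(x)$.
\end{lemma}

\begin{proof}
The conditions act separately on each row. Write row $i$ as $(\bs u,\bs v)$, with parts of lengths $p$ and $q$. Condition \textbf{RH3} reads
\[
u_a=t^{n_a}\big(\delta_{ia}+O(t^{-1})\big),\qquad v_b=t^{-m_b}\big(\delta_{i,p+b}+O(t^{-1})\big).
\]
Since $\bs u$ has no jump, it is polynomial, and the first relation is \eqref{eq:deg} for the associated $F=F_i$. By \eqref{eq:uW}, a function $v_b$ that is bounded at infinity has the required jump if and only if
\begin{equation}\label{eq:v}
v_b(t)=v_b(\infty)+
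\begin{cases}
\phantom{-}\sum_{l\ge m_b}\langle F,y^{b+ql}\rangle\,t^{l-m_b},&|t|<1,\\[3pt]
-\sum_{l<m_b}\langle F,y^{b+ql}\rangle\,t^{l-m_b},&|t|>1 .
\end{cases}
\end{equation}
Both series converge, since their coefficients are bounded. If $m_b=0$, the normalization only prescribes $v_b(\infty)=\delta_{i,p+b}$. If $m_b\ge1$, it says that $v_b(\infty)=0$ and $\langle F,y^{b+ql}\rangle=-\delta_{i,p+b}\delta_{l0}$ for $0\le l<m_b$. The exponents $b+ql$ occurring here are exactly $0,\dots,n-1$, so these conditions are \eqref{eq:sys}.
\end{proof}

For each $i$, \eqref{eq:sys} is a linear system for the $n$ free coefficients of $F_i$, and its matrix is $\bs D_n^{(r)}$. Hence $D_n^{(r)}\ne0$ implies that the problem has exactly one solution.

\subsection{The Converse Direction}
Suppose that the problem is solvable. The systems \eqref{eq:sys} involve finitely many moments. We may therefore replace $w$ by a long Fourier partial sum, without changing these systems or $D_n^{(r)}$. By \eqref{eq:v}, every solution is then a Laurent polynomial on each side of $\T$. Its determinant has no jump and tends to $1$ at infinity, because $\sum n_a=\sum m_b=n$. Thus $\det\bs Y_n\equiv1$. The quotient of two solutions is entire and tends to $I$, so the solution is unique. By Lemma~\ref{lem:rows}, a linear system with the square matrix $\bs D_n^{(r)}$ has exactly one solution. Therefore $D_n^{(r)}\ne0$.

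\subsection{Recovery of the Polynomials and the Kernel}
Let $D_n^{(r)}\ne0$. By \eqref{eq:v}, the solutions for the Fourier partial sums of $w$ converge to the solution for $w$, locally uniformly off $\T$. So $\det\bs Y_n\equiv1$ for every $w$, and it suffices to prove \eqref{eq:P}--\eqref{eq:CD} for Laurent polynomial weights.

We have $a_*+pn_{a_*}=b_*+qm_{b_*}=n$. Lemma~\ref{lem:rows} thus gives $F_{a_*}=P_n$, which is \eqref{eq:P}. In the same row, \eqref{eq:v} gives $v_{b_*}(0)=\langle P_n,y^n\rangle$, which is \eqref{eq:h}.

Let $\bs U$ consist of the first $p$ columns of $\bs Y_n$. Let $\bs A$ and $\bs B$ consist of the first $p$ and the last $q$ rows of $\bs Y_n^{-1}$. Inverting \textbf{RH2} and \textbf{RH3}, we see that row $b$ of $\bs B$ is a polynomial of degree at most $m_b$, that row $a$ of $\bs A$ is $O(t^{-n_a})$ at infinity, and that
\begin{equation}\label{eq:inv}
\bs A_+-\bs A_-=-\bs Wt^{-\bs m}\bs B,\qquad \bs A\bs U=I_p,\qquad \bs B\bs U=0 .
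\end{equation}

To prove \eqref{eq:Q}, split the column $\bs Y_n(t)^{-1}\bs Y_n(0)\bs e_{p+b_*}$ into parts $\bs\alpha$ and $\bs\beta$ of lengths $p$ and $q$. Then $\bs\alpha(0)=0$ and $\beta_b(0)=\delta_{bb_*}$. The right-hand side of \eqref{eq:Q} is $G(y)=\sum_by^{b+qm_b}\beta_b(y^{-q})$, which is therefore a monic polynomial of degree $n$. By \eqref{eq:inv} and the definition of $\bs W$,
\begin{equation}\label{eq:alpha}
\alpha_{a,+}-\alpha_{a,-}=-\sum_{l\in\Z}\langle x^{a+pl},G\rangle\,t^{-l}.
\end{equation}
Let $0\le l<n_a$. The coefficient of $t^{-l}$ vanishes in $\alpha_{a,+}$ because $\alpha_a(0)=0$, and in $\alpha_{a,-}$ because $\alpha_a=O(t^{-n_a})$. Hence $\langle x^k,G\rangle=0$ for $0\le k<n$, and $G=Q_n$.

To prove \eqref{eq:CD}, put $\bs C(s,t):=\bs B(s)\bs U(t)/(t-s)$. By \eqref{eq:inv} this is a polynomial, and $C_{ba}$ has degree less than $m_b$ in $s$ and less than $n_a$ in $t$. The right-hand side of \eqref{eq:CD} equals
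\[
\widetilde K(x,y)=\sum_{a,b}y^{b+q(m_b-1)}\,C_{ba}(y^{-q},x^p)\,x^a,
\]
a polynomial of degree less than $n$ in each variable. Let $\deg F<n$, let $\bs u$ be the associated row, and let $t=x^p\notin\T$. Write $\bs x=(1,\dots,x^{p-1})^T$. By \eqref{eq:uW} and \eqref{eq:inv},
\[
\langle F,\widetilde K(x,\cdot)\rangle=\int_\T\bs u(s)\bs W(s)s^{-\bs m}\bs C(s,t)\,\bs x\,\frac{\dd s}{2\pi\ic}
=\int_\T\frac{(\bs u\bs A)_+(s)-(\bs u\bs A)_-(s)}{s-t}\frac{\dd s}{2\pi\ic}\ \bs U(t)\,\bs x .
\]
Since $\bs u\bs A=O(s^{-1})$ at infinity, Cauchy's formula evaluates this as $\bs u(t)\bs A(t)\bs U(t)\bs x=F(x)$. So the coefficient matrix of $\widetilde K$ is the inverse of $\bs D_n^{(r)}$. This proves \eqref{eq:CD} and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The associated functions of \cite{GW2} are recovered as well. For $(p,q)=(2,1)$, \eqref{eq:v} gives $G_n(z;r)=2\,\bs e_{a_*}^T\bs Y_n(z^2)\bs e_2$. For $(p,q)=(1,2)$ and $n\ge1$, \eqref{eq:alpha} gives $H_n(z;r)=-2z^{-2}\alpha_0(z^2)$.
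\end{remark}

\section{The $2j-k$ and $j-2k$ Problems Revisited: Proof of Theorem \ref{thm:GW}}\label{sec:GW}

We first record a fact valid for all $p,q$. The moment of highest index in $\bs D_n^{(r)}$ occurs only in the bottom left corner, so
\begin{equation}\label{eq:corner}
D_n^{(r)}=(-1)^{n-1}D_{n-1}^{(r-q)}\,w_{r+p(n-1)}+\big(\text{a polynomial in the }w_l\text{ with }l<r+p(n-1)\big).
\end{equation}
By induction, every $D_n^{(r)}$ is a non-zero polynomial in the moments.

\subsection{The Solvability Criteria}
Let $\bs\Delta:=\diag(1,1,2)$, let $\bs\Lambda$ be the diagonal matrix in \eqref{eq:Zinf}, and set
\[
\widetilde{\bs Z}(z):=\bs\Delta\,\bs Z(z)\,(I-z\bs N)\,\bs\Delta^{-1}.
\]
The jump of $\widetilde{\bs Z}$ has the same shape as \eqref{eq:Zjump}. Its two non-trivial entries are
\[
\tfrac12z^{4+a-4m-r}\big[w(z)+(-1)^{r+a}w(-z)\big]=t^{1-2m}\,W_{a0}(t),\qquad a=0,1,
\]
where $t=z^2$ and $\bs W$ is formed with the offset $r-2$. Since $\bs\Lambda(I-z\bs N)=(I-\bs N/z)\bs\Lambda$, condition \eqref{eq:Zinf} is equivalent to $\widetilde{\bs Z}=(I+O(z^{-1}))\bs\Lambda$.

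By Liouville's theorem the problem for $\widetilde{\bs Z}$ has at most one solution. It is invariant under $z\mapsto-z$, so a solution is a function of $t$. In that variable the problem is \textbf{RH1}--\textbf{RH3} with $n=2m-1$ and offset $r-2$. By Theorem~\ref{thm:main}, the reduced problem is solvable if and only if $D_{2m-1}^{(r-2)}\ne0$, and then
\[
\bs Z(z)=\bs\Delta^{-1}\,\bs Y_{2m-1}(z^2;r-2)\,\bs\Delta\,(I+z\bs N).
\]
Expanding at infinity gives $\bs Z_1=\bs N$. It also shows that $2\sigma$ is the coefficient of $x^{2m-2}$ in the polynomial $F_2$ of Lemma~\ref{lem:rows}. By \eqref{eq:sys} and Cramer's rule, this coefficient is $-D_{2m-2}^{(r)}/D_{2m-1}^{(r-2)}$. This proves (a).

The jump entries of the $j-2k$ problem in \cite{GW2} are
\[
z^{-2m-s-2}[w(z)+(-1)^sw(-z)]\qquad\text{and}\qquad 2(-1)^{s+1}z^{-2m-s-1}w(-z).
\]
These are the entries of \eqref{eq:Zjump} for $r=s-2m+6$. Reversing rows and columns and transposing gives $E_n^{(s)}=D_n^{(s-n+1)}$, so $D_{2m-1}^{(r-2)}=E_{2m-1}^{(s+2)}$. This proves (b).

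\subsection{Counterexamples}
Choose a Laurent polynomial $w$ with
\[
D_{2m-1}^{(r-2)}\,D_{2m-2}^{(r)}\,D_{2m-2}^{(r-1)}\,D_{2m-1}^{(r-1)}\ne0 .
\]
These determinants involve only moments $w_l$ with $l\le r+4m-5$. By \eqref{eq:corner} we can change $w_{r+4m-4}$ so that $D_{2m-1}^{(r)}=0$, and then change $w_{r+4m-2}$ so that $D_{2m}^{(r)}=0$. The problem remains solvable by (a). This proves (c). \qed

\begin{remark}
The simplest counterexample can be checked by hand. For $m=1$, $r=2$ and $w=1$, the jump entries are $2z^{-2}$ and $-2z^{-1}$, and $D_1^{(2)}=D_2^{(2)}=0$. Nevertheless, the function
\[
\bs Z=\begin{pmatrix}z^2&0&2\\z&1&0\\-\frac12&0&0\end{pmatrix}\quad(|z|<1),\qquad
\bs Z=\begin{pmatrix}z^2&0&0\\z&1&0\\-\frac12&0&z^{-2}\end{pmatrix}\quad(|z|>1)
\]
solves the problem, including both side conditions. The argument in \cite[\S6.2]{GW2} treats $z^{-4}$ times the top right entry as the Cauchy transform of its jump, but that function can have a pole at the origin.
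\end{remark}

\section{Recurrence Relations and the Minimal Size: Proof of Theorem \ref{thm:size}}\label{sec:size}

\subsection{Transfer Matrices from the Riemann--Hilbert Formulation}\label{sec:transfer}
By \eqref{eq:corner}, all $D_n^{(r)}$ are non-zero for generic $w$. The jump of $\bs\Psi_n:=\bs Y_n\diag(I_p,t^{\bs m})$ does not depend on $n$. When $n$ increases by one, only $n_{a_*}$ and $m_{b_*}$ change, and each increases by one. Hence $\bs\Psi_{n+1}\bs\Psi_n^{-1}$ is entire and $O(t)$, so it is a polynomial of degree at most one in $t$. As in Section~\ref{sec:RH}, this is immediate for Laurent polynomial weights and follows in general by passing to the limit. By \eqref{eq:P}, the vectors
\[
\bs\psi_n(x):=\bs\Psi_n(x^p)\bs\xi(x)=\bs Y_n(x^p)\bs\xi(x)
\]
give a transfer representation of size $p+q$.

\subsection{An Independence Lemma}
For the lower bound we show that the span of $p+q$ consecutive polynomials can be perturbed arbitrarily by perturbing the weight. This is a local analogue of Wendroff's theorem \cite{We} on two consecutive orthogonal polynomials.

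Fix $N\ge0$ and suppose that $D_{N+q}^{(r-pq)}\ne0$. Let $F_0,\dots,F_{p+q-1}$ be the polynomials of Lemma~\ref{lem:rows} for $\bs Y:=\bs Y_{N+q}(\,\cdot\,;r-pq)$. Since $\langle F,y^{j+q}\rangle_{r-pq}=\langle F,y^j\rangle_r$, they belong to the space
\[
V_N(w):=\big\{F:\ \deg F<N+p+q,\ \ \langle F,y^j\rangle_r=0\ \text{ for }0\le j<N\big\}.
\]

\begin{lemma}\label{lem:indep}
The Laurent polynomials $F_i(\ze^q)\ze^{-pj}$, with $0\le i<p+q$ and $0\le j<N$, are linearly independent.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. Suppose that $\sum_{i,j}\varkappa_{i,j}F_i(\ze^q)\ze^{-pj}=0$, and put $\varkappa_{i,j}:=0$ for $j\ge N$. Let $L:=\lfloor(N-1)/q\rfloor$, and let $\bs\beta^{(b)}(t)$ be the row whose $i$-th entry is $\sum_{l=0}^L\varkappa_{i,b+ql}\,t^{L-l}$. With $\bs U$ the first $p$ columns of $\bs Y$, the relation becomes
\[
\sum_{a,b}\ze^{qa-pb}\,\big(\bs\beta^{(b)}\bs U\big)_a(\ze^{pq})=0 .
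\]
Since $p$ and $q$ are coprime, the numbers $qa-pb$ are distinct modulo $pq$. Hence $\bs\beta^{(b)}\bs U=0$ for each $b$. By \textbf{RH2}, the row $\bs\beta^{(b)}\bs Y$ then has no jump. Its first $p$ entries vanish. The others tend to zero at infinity by \textbf{RH3}, because each of the exponents $m_0,\dots,m_{q-1}$ for $n=N+q$ is at least $\lfloor N/q\rfloor+1>L$. So $\bs\beta^{(b)}\bs Y=0$, and $\det\bs Y=1$ gives $\bs\beta^{(b)}=0$.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{thm:size}}
Let $d:=\lfloor N/(p+q-1)\rfloor$. Call a tuple of $p+q$ polynomials $F_i'$ of degree less than $N+p+q$ \emph{free} if the polynomials $x^kF_i'$, $0\le k\le d$, are linearly independent. This property depends only on the span of the tuple, and it is expressed by the non-vanishing of a minor. The tuple $F_i'=x^{i(d+1)}$ has admissible degrees, since $(p+q-1)(d+1)\le N+p+q-1$, and it is free. Hence free tuples are dense.

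Choose a Laurent polynomial $w$ with $D_{N+q}^{(r-pq)}\prod_{i=0}^{p+q-1}D_{N+i}^{(r)}\ne0$, and let $(F_i)$ be as above. For any tuple $(F_i')$, the conditions $F_i'\in V_N(w')$ form a homogeneous linear system for finitely many moments of $w'$. At $(F_i')=(F_i)$ this system has full row rank by Lemma~\ref{lem:indep}, and $w$ solves it. Near a matrix of full row rank the kernel varies continuously. We can therefore find a free tuple $(F_i')$ near $(F_i)$, and a Laurent polynomial $w'$ near $w$, such that $F_i'\in V_N(w')$ and the determinants $D_{N+i}^{(r)}$, $0\le i<p+q$, remain non-zero.

For this weight $V_N(w')$ has dimension $p+q$. Both $(F_i')$ and $(P_{N+i})$ are bases of it, so $(P_{N+i})$ is free. The coefficients of $D_k^{(r)}P_k$ are polynomials in the moments. Thus one of the minors expressing freeness of $(D_{N+i}^{(r)}P_{N+i})$ is a non-zero polynomial in the moments. Taking one such minor for each $N$ proves (a).

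Now let $w$ satisfy (a), and suppose that there is a transfer representation of size $M<p+q$. For large $n$,
\[
P_{n+i}(z^\nu)=\bs\lambda_{n+i}\bs T_{n+i-1}\cdots\bs T_n\,\bs\psi_n,\qquad 0\le i\le M .
\]
The $M+1$ rows multiplying $\bs\psi_n$ lie in $\C(z)^M$ and have entries of degree $o(n)$. By Cramer's rule they satisfy a non-trivial linear relation with polynomial coefficients $A_i(z)$ of degree $o(n)$. Hence $\sum_{i=0}^MA_i(z)P_{n+i}(z^\nu)=0$. Sorting the powers of $z$ modulo $\nu$ gives a non-trivial relation among $P_n,\dots,P_{n+M}$ with polynomial coefficients of degree $o(n)$. This contradicts (a). Together with Section~\ref{sec:transfer}, it proves (b). The statements for $Q_n$ follow from \eqref{eq:dual}. \qed

\section{A Strong Szeg\H{o} Theorem: Proof of Theorem \ref{thm:szego}}\label{sec:szego}

Put $\rho:=q/p\in(0,1)$, so that $\delta=\min(\rho,1-\rho)$. Constants may depend on $p,q,r,\gamma$ and $f$. The sequence $\lceil(pj+r)/q\rceil-j$ is non-decreasing. Hence $\ell_j=j$ for $j<J$, while for $j\ge J$ we have $q\ell_j=pj+r+c_j$ and $\ell_{j+q}=\ell_j+p$. The $\ell_j$ are strictly increasing.

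\subsection{Reduction by Interpolation}
Write $x^{\underline k}:=x(x-1)\cdots(x-k+1)$. Multiplying the series in \eqref{eq:class} gives
\[
w_{pj-qk+r}=\sum_{x=0}^\infty f_{qx-pj-r}\,\frac{\gamma^{x-k}\,x^{\underline k}}{x!}.
\]
Let $n>J$. Multiply the first $J$ rows of $\bs D_n^{(r)}$ by the inverse of $(f_{qk-pj-r})_{j,k<J}$, and divide each row $j\ge J$ by $f_{c_j}$. The entry $(j,k)$ becomes
\[
\sum_{s\ge0}g_{j,s}\,\frac{\gamma^{\ell_j+s-k}\,(\ell_j+s)^{\underline k}}{(\ell_j+s)!},
\]
where $g_{j,0}=1$, the $g_{j,s}$ are uniformly bounded, and $g_{j,s}=f_{c_j+qs}/f_{c_j}$ for $j\ge J$.

Let $\omega_i(x):=\prod_{k<n,\,k\ne i}(x-\ell_k)$. For $k<n$, Lagrange interpolation gives $x^{\underline k}=\sum_i\ell_i^{\underline k}\,\omega_i(x)/\omega_i(\ell_i)$. Also $\det(\ell_i^{\underline k})=\prod_{i<j}(\ell_j-\ell_i)$. After a diagonal conjugation we obtain the exact formula
\begin{equation}\label{eq:exact}
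D_n^{(r)}=\Phi\prod_{j=J}^{n-1}f_{c_j}\prod_{j=0}^{n-1}\frac{\gamma^{\ell_j-j}}{\ell_j!}\prod_{0\le i<j<n}(\ell_j-\ell_i)\cdot\det(I+\bs R),
\end{equation}
where
\begin{equation}\label{eq:R}
R_{ji}:=\sum_{s\ge1}g_{j,s}\,\gamma^s\,\frac{\ell_j!}{(\ell_j+s)!}\,\frac{\omega_i(\ell_j+s)}{\omega_j(\ell_j)},\qquad 0\le i,j<n .
\end{equation}
We will show that $\bs R$ tends to zero in Hilbert--Schmidt norm while its trace converges. The trace is governed by the numbers
\[
\mu_j:=\frac{\omega_j(\ell_j+1)}{(\ell_j+1)\,\omega_j(\ell_j)}=\frac1{\ell_j+1}\prod_{i<n,\ i\ne j}\Big(1+\frac1{\ell_j-\ell_i}\Big)\ge0 .
\]
These are Kerov's transition probabilities \cite{Ke} for the Young diagram with rows $\ell_j-j$.

\subsection{The Hilbert--Schmidt Estimate}

\begin{lemma}\label{lem:HS}
We have $\max_j\mu_j=O(n^{-\delta})$, $\ \|\bs R\|_{\mathrm{HS}}^2=O(n^{-\delta})$, and $\tr\bs R=\gamma\sum_jg_{j,1}\mu_j+O(n^{-\delta})$.
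\end{lemma}

\begin{proof}
For an integer $x\ge0$ put
\[
\Omega(x):=\prod_{i<n,\ \ell_i\ne x}|x-\ell_i|,\qquad
\kappa(x):=\frac{\Omega(x+1)}{(x+1)\,\Omega(x)}=\frac1{x+1}\prod_{i<n,\ \ell_i\ne x,x+1}\Big(1+\frac1{x-\ell_i}\Big).
\]
Each factor of the last product is positive and at most $\exp(1/(x-\ell_i))$. Apart from the first $J$, the nodes $\ell_0,\dots,\ell_{n-1}$ form $q$ arithmetic progressions of difference $p$. Each starts at $O(1)$ and ends at $\ell_n+O(1)$. Comparing harmonic sums with logarithms gives, uniformly in $x$ and $n$,
\[
\sum_{i<n,\ \ell_i\ne x,x+1}\frac1{x-\ell_i}=\rho\log\frac{1+x}{1+|x-\ell_n|}+O(1).
\]
Thus $\kappa(x)\le C(1+x)^{\rho-1}(1+|x-\ell_n|)^{-\rho}$. One of $x$ and $|x-\ell_n|$ is at least $n/2$. Moreover, $\ell_j\ge j$ and $\ell_n-\ell_j\ge n-j$. It follows that
\begin{equation}\label{eq:kappa}
\varepsilon:=\sup_{x\ge0}\kappa(x)=O(n^{-\delta}),\qquad \sum_{j<n}\kappa(\ell_j)\le C\sum_{j<n}(j+1)^{\rho-1}(n-j)^{-\rho}=O(1).
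\end{equation}

For every integer $x\ge0$ we have $|\omega_i(x)|\le\Omega(x)/\max(1,|x-\ell_i|)$, and so $\big(\sum_i|\omega_i(x)|^2\big)^{1/2}\le3\,\Omega(x)$. Also $|\omega_j(\ell_j)|=\Omega(\ell_j)$. In particular $\mu_j\le\kappa(\ell_j)\le\varepsilon$. As a vector indexed by $i$, the $s$-th term of \eqref{eq:R} has Euclidean norm at most
\[
C|\gamma|^s\,\kappa(\ell_j)\kappa(\ell_j+1)\cdots\kappa(\ell_j+s-1)\le C|\gamma|^s\varepsilon^{s-1}\kappa(\ell_j).
\]
Once $|\gamma|\varepsilon\le\frac12$, row $j$ of $\bs R$ has norm $O(\kappa(\ell_j))$, and the terms with $s\ge2$ contribute $O(\varepsilon\kappa(\ell_j))$ to it. The term $s=1$ of $R_{jj}$ is $\gamma g_{j,1}\mu_j$. The remaining claims now follow from \eqref{eq:kappa}.
\end{proof}

\subsection{Evaluation of the Trace}

\begin{lemma}\label{lem:trace}
For $0\le c<q$ we have $\sum_{j<n,\ c_j=c}\mu_j=\theta_c+O(n^{-\delta})$. Moreover, $\theta_c\ge0$ and $\sum_c\theta_c=1$.
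\end{lemma}

\begin{proof}
By Lemma~\ref{lem:HS} we may restrict the sum to $J+q\le j<n-q$. Let $c_j=c$. For $0\le i<q$ we have $\ell_j-\ell_{j-i}=d_{c,i}$, and $1\le d_{c,i}\le p-1$ when $i\ge1$. As $\ell$ runs through the progression containing $\ell_{j-i}$, the differences $\ell_j-\ell$ are
\[
d_{c,i}+pk,\qquad -K'\le k\le K,\qquad K=j/q+O(1),\quad K'=(n-j)/q+O(1),
\]
with $K\ge0$ and $K'\ge1$. Apply the identity
\[
\prod_{k=-K'}^{K}(k+\alpha)=(-1)^{K'}\,\frac{\sin\pi\alpha}{\pi}\,\Gamma(K+1+\alpha)\,\Gamma(K'+1-\alpha)
\]
with $\alpha=(d_{c,i}+1)/p$ and with $\alpha=d_{c,i}/p$. For $i\ge1$, Stirling's formula shows that the progression contributes to $\mu_j$ the factor
\[
\frac{\sin\big(\pi(d_{c,i}+1)/p\big)}{\sin(\pi d_{c,i}/p)}\Big(\frac j{n-j}\Big)^{1/p}\Big(1+O\Big(\frac1j+\frac1{n-j}\Big)\Big).
\]
For $i=0$ the term $k=0$ is omitted, and the ratio of sines is replaced by $\frac p\pi\sin\frac\pi p$. The first $J$ nodes contribute $1+O(1/j)$, and $1/(\ell_j+1)=(\rho/j)(1+O(1/j))$. Altogether,
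\[
\mu_j=\theta_c\,\frac{q\sin\pi\rho}{\pi}\;j^{\rho-1}(n-j)^{-\rho}\Big(1+O\Big(\frac1j+\frac1{n-j}\Big)\Big).
\]
Since $p$ and $q$ are coprime, the condition $c_j=c$ selects one residue class of $j$ modulo $q$. The sum of $q\,j^{\rho-1}(n-j)^{-\rho}$ over this class is a Riemann sum for
\[
\int_0^1\tau^{\rho-1}(1-\tau)^{-\rho}\,\dd\tau=\frac\pi{\sin\pi\rho}.
\]
The integrand is monotone on each side of its minimum, so the discretization error is $O(n^{-\rho}+n^{\rho-1})$. The error terms in $\mu_j$ sum to the same order. This proves the first claim, and hence $\theta_c\ge0$.

Finally, let $\omega(x):=\prod_{i<n}(x-\ell_i)$. The residues of $\omega(x+1)/\big((x+1)\omega(x)\big)$ at its finite poles sum to $1$. Therefore
\[
\sum_{j<n}\mu_j=1-\prod_{j<n}\frac{\ell_j}{\ell_j+1}\longrightarrow1,
\]
and $\sum_c\theta_c=1$.
\end{proof}

\subsection{Completion of the Proofs of Theorem \ref{thm:szego} and Corollary \ref{cor:polys}}
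For $k\ge2$ we have $|\tr\bs R^k|\le\|\bs R\|_{\mathrm{HS}}^k$. Lemmas~\ref{lem:HS} and~\ref{lem:trace} therefore give
\[
\det(I+\bs R)=\exp\big(\tr\bs R+O(\|\bs R\|_{\mathrm{HS}}^2)\big)=\exp\Big(\gamma\sum_c\theta_c\frac{f_{c+q}}{f_c}+O(n^{-\delta})\Big).
\]
Substituting this in \eqref{eq:exact} proves the asymptotic formula. Solvability for large $n$ then follows from Theorem~\ref{thm:main}.

For the corollary, write $D_n^{(r)}[w]$ to display the weight. Column and row operations on the bordered determinants for $P_n$ and $Q_n$ give the Heine formulae (compare \cite[Theorem~5.3]{GW1})
\[
P_n(x)=(-1)^n\,\frac{D_n^{(r-q)}\big[(1-x\ze^{-q})w\big]}{D_n^{(r)}[w]},\qquad
y^nQ_n(1/y)=\frac{D_n^{(r)}\big[(1-y\ze^{-p})w\big]}{D_n^{(r)}[w]} .
\]
Both modified weights are of the form \eqref{eq:class} with the same $f_0,\dots,f_{q-1}$. Since $r\ge1$, we have $J=0$ for both offsets. The first modification replaces $f_{c+q}/f_c$ by $f_{c+q}/f_c-x$, which multiplies the exponential factor by $e^{-\gamma x}$. The second changes $f_{c+q}$ only if $c\ge p-q$. In that case $q\ge2$ and $d_{c,q-1}=p-1$, so $\theta_c=0$ and the exponential factor is unchanged. \qed

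\section*{List of Symbols}

\begin{center}\small
\begin{tabular}{lll}
\textbf{Symbol}&\textbf{Description}&\textbf{Definition}\\\hline
$\bs D_n^{(r)}$, $D_n^{(r)}$&Moment matrix and its determinant&Section 1\\
$P_n$, $Q_n$, $h_n$, $\mathcal K_n$&Polynomials, norm and reproducing kernel&Definition 1\\
$\bs W$, $n_a$, $m_b$&Weight matrix and exponents&Section 1.1\\
$\bs Y_n$&Solution of \textbf{RH1}--\textbf{RH3}&Section 1.1\\
$\bs Z$&Solution of the reduced $3\times3$ problem&\eqref{eq:Zjump}, \eqref{eq:Zinf}\\
$F_i$&Scalar polynomial encoding row $i$ of $\bs Y_n$&Lemma~\ref{lem:rows}\\
$\ell_j$, $c_j$, $J$, $\Phi$, $\theta_c$&Data of the Szeg\H{o} theorem&Section 1.1\\
$\bs R$, $\mu_j$&Interpolation matrix and trace weights&Section 5.1\\
\end{tabular}
\end{center}

\end{document}
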